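\documentclass{amsart}
\usepackage{amssymb,hyperref,enumerate}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Maximal Metrics for the Dirichlet-to-Robin Map]{Maximal Metrics for All Negative Eigenvalues of the Conformal Dirichlet-to-Robin Map}
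\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact manifold with boundary of dimension $n\ge3$, we show that every negative normalized eigenvalue of the conformal Dirichlet-to-Robin map is maximized by a generalized metric, with no assumption on the conformal class. Each maximizing conformal factor is Lipschitz and vanishes on a rectifiable set of finite $(n-2)$-dimensional measure. For the $k$-th of $N$ negative eigenvalues, it is the length of a vector of at most $N-k+1$ eigenfunctions. This regularity is optimal, and for $k\ge2$ every number of eigenfunctions from $1$ to $N-k+1$ is required on some open set of metrics. Finally, every manifold with boundary carries conformal classes whose maximizers all give free-boundary harmonic maps into balls of arbitrarily high dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

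Let $\overline M$ be a compact connected smooth manifold of dimension $n\ge3$, with interior $M$ and nonempty boundary $\Sigma$. A metric $g$, with scalar curvature $R_g$, outward unit normal $\nu$ and unnormalized boundary mean curvature $h_g$, determines the operators
\[
L_g=-\Delta_g+c_nR_g,\qquad B_g=\partial_\nu+2c_nh_g,\qquad c_n=\frac{n-2}{4(n-1)}.
\]
Under a conformal change $g_u=u^{\frac4{n-2}}g$ they satisfy
\begin{equation}\label{covariance}
L_{g_u}\phi=u^{-\frac{n+2}{n-2}}L_g(u\phi),\qquad B_{g_u}\phi=u^{-\frac n{n-2}}B_g(u\phi).
\end{equation}
The \emph{conformal Dirichlet-to-Robin map} $\D_g$ sends the boundary values of a solution of $L_g\phi=0$ to $B_g\phi$. When the Dirichlet realization $L_g^D$ has a kernel, $\D_g$ acts on a subspace of finite codimension \cite{Cox}. In all cases its eigenvalues form a sequence $\lambda_1(\D_g)\le\lambda_2(\D_g)\le\cdots\to\infty$, and the number $N([g])$ of negative ones depends only on the conformal class. The Type II Yamabe invariant $Q(\overline M,\Sigma,[g])$ is finite exactly when $\lambda_1(L_g^D)>0$ \cite{Escobar}. We use it only through this characterization.

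Set $q=\frac{2(n-1)}{n-2}$. By \eqref{covariance}, the eigenvalues $\lambda_k(u)$ of $\D_{g_u}$ are those of the weighted problem
\begin{equation}\label{weighted}
L_g\phi=0\ \text{ in }M,\qquad B_g\phi=\lambda u^{q-2}\phi\ \text{ on }\Sigma.
\end{equation}
Following the approach of Ammann and Humbert \cite{AH}, we let $u$ range over the set $L^q_{>0}(\Sigma)$ of functions in $L^q(\Sigma)$ which are positive almost everywhere; see Definition \ref{generalized}. We write $E_k(u)$ for the space of weak solutions of \eqref{weighted} with $\lambda=\lambda_k(u)$.

\subsection{Statement of Results}

We study the functional
\[
F_k(u)=\lambda_k(u)\Big(\int_\Sigma u^q\,d\sigma_g\Big)^{\frac1{n-1}}\qquad\text{and}\qquad \Lambda_k=\sup_{u\in L^q_{>0}(\Sigma)}F_k(u).
\]
Call $g$ \emph{nondegenerate} if $Q(\overline M,\Sigma,[g])$ is finite and $0\notin\operatorname{Spec}(\D_g)$. P\'erez-Ayala \cite[Theorem 1.2]{PA} proved that if $g$ is nondegenerate and $N([g])\ge2$, then $F_2$ has a H\"older continuous maximizer $u$. He showed that $u^2$ is a sum of squares of second eigenfunctions, and that $u^{-1}(0)$ has Hausdorff dimension at most $n-2$. He also settled the case $k=1$ for finite negative $Q(\overline M,\Sigma,[g])$.

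Our first theorem removes both parts of the nondegeneracy assumption, covers every $k$, and replaces the dimension bound by a measure bound.

\begin{theorem}\label{Main}
Let $(\overline M,g)$ be any compact connected Riemannian manifold with boundary of dimension $n\ge3$, and let $1\le k\le N([g])$.
\begin{enumerate}
\item $\Lambda_k$ is negative, is attained, and equals the supremum over smooth conformal metrics. Every maximizing sequence of unit $L^q$ norm has a subsequence converging in $L^q(\Sigma)$ to a maximizer. For $k=1$ the maximizer is unique up to scale, and for $k\ge2$ we have $\Lambda_{k-1}<\Lambda_k$.
\item For every maximizer $u$ there are $\phi_1,\dots,\phi_r\in E_k(u)$, of class $C^{2,\alpha}(\overline M)$ for some $\alpha>0$, such that
\begin{equation}\label{squares}
u^2=\sum_{i=1}^r\phi_i^2\ \text{ on }\Sigma,\qquad 1\le r\le\dim E_k(u)\le N([g])-k+1.
\end{equation}
Moreover, $\lambda_{k-1}(u)<\lambda_k(u)$ if $k\ge2$.
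\item Every maximizer $u$ is Lipschitz on $\Sigma$ and smooth where it is positive. Its zero set lies in a countable union of Lipschitz hypersurfaces of $\Sigma$, and can be covered by $C\rho^{2-n}$ balls of radius $\rho$ for all $\rho\in(0,1)$. In particular, it has finite $(n-2)$-dimensional Hausdorff measure.
\end{enumerate}
If instead $k>N([g])$, then either $F_k\equiv0$ or $\Lambda_k=+\infty$.
\end{theorem}

On closed manifolds, the maximization of a negative second eigenvalue of $L_g$ is due to Gursky and P\'erez-Ayala \cite{GP}. Humbert, Petrides and Premoselli \cite{HPP} treated all negative eigenvalues of the GJMS operators, allowing a kernel with a unique continuation property. They obtained H\"older continuous maximizers, an Euler--Lagrange equation, strict monotonicity in $k$, and simplicity for the last negative eigenvalue. Parts (1) and (2) contain the boundary counterparts of these results, which we prove by a different method. The unboundedness of positive eigenvalues is the analogue of a result of Ammann and Jammes \cite{AJ}.

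The least $r$ for which \eqref{squares} holds will be called the \emph{rank} of the maximizer. It decides which geometric object the maximizer produces. The next statement extends \cite[Corollary 1.3]{PA}.

\begin{corollary}\label{Alternative}
Let $u$ be a maximizer of $F_k$ of rank $r$, and let $\Psi=(\phi_1,\dots,\phi_r)$ be as in \eqref{squares}.
\begin{enumerate}
\item If $r=1$, which is always the case for $k=N([g])$, then $L_g\phi_1=0$ and $B_g\phi_1=\lambda_k(u)|\phi_1|^{\frac2{n-2}}\phi_1$. If also $k\ge2$ and $Q(\overline M,\Sigma,[g])$ is finite, then $\phi_1$ changes sign on $\Sigma$.
\item Suppose $r\ge2$ and $Q(\overline M,\Sigma,[g])$ is finite. Choose the representative $g$ scalar flat, and let $\hat u$ be the harmonic extension of $u$. Then $\Phi=\Psi/\hat u:(M,g_{\hat u})\to\mathbb B^r$ is a weakly free-boundary harmonic map into the closed unit ball, smooth on $\overline M\setminus u^{-1}(0)$.
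\end{enumerate}
\end{corollary}

In the closed case, examples of both alternatives appear in \cite{GP}. No example of alternative (2) is given in \cite{PA}, where the question is described as nontrivial and reserved for future work. We show that for $k\ge2$ every rank allowed by \eqref{squares} occurs, and that part (3) of Theorem \ref{Main} is optimal. Sets of metrics carry the $C^\infty$ topology.

\begin{theorem}\label{Sharp}
Let $n\ge3$.
\begin{enumerate}
\item Let $k\ge2$, $r\ge1$ and $N\ge k+r-1$. On some compact $n$-manifold with connected boundary there is a nonempty open set of nondegenerate metrics with $N([g])=N$ for which every maximizer $u$ of $F_k$ has rank $r$ and satisfies $\dim E_k(u)=r$. If $r\ge2$, these maximizers are smooth and positive.
\item Let $1\le r\le n$. On the $n$-ball there is a nonempty open set of nondegenerate metrics with $N([g])=n+1$ for which every maximizer $u$ of $F_2$ has rank $r$. If $r=n$, then $u$ is smooth and positive. If $r<n$, then $u^{-1}(0)$ is a $C^1$ embedded sphere of dimension $n-1-r$ and $u$ is comparable to the distance from it. In particular, $u$ is then not $C^1$.
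\end{enumerate}
\end{theorem}

When $Q(\overline M,\Sigma,[g])$ is finite, the first eigenvalue is simple \cite{PA}. So Theorems \ref{Main} and \ref{Sharp} determine all triples $(k,r,N)$ that occur for such classes. Our last result shows that the topology of $\overline M$ places no bound on the rank. In particular, alternative (2) occurs on every manifold and for every $k\ge2$.

\begin{theorem}\label{Every}
Let $\overline M$ be any compact connected manifold with boundary of dimension $n\ge3$, and let $k\ge2$ and $r\ge1$. There is a nonempty open set of nondegenerate metrics on $\overline M$ with $N([g])\ge k$ for which every maximizer of $F_k$ has rank greater than $r$.
\end{theorem}

The manifold in Theorem \ref{Sharp}(1) depends on $N$, while Theorem \ref{Every} gives no upper bound on $N([g])$. We do not know which triples occur on a fixed manifold, and we make no sharpness claim for $k=1$ when $Q(\overline M,\Sigma,[g])=-\infty$.

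\subsection{Plan of the paper}

Section \ref{Prelim} sets up the quadratic forms. Section \ref{Zero} estimates boundary zero sets for Robin problems with H\"older potentials. The dimension bound used in \cite{PA} is due to Li \cite{Li}; our measure bound adapts the induction on the degree of Naber and Valtorta \cite{NV}.

In Section \ref{Optimal} we prove Theorem \ref{Main} by finding the smallest potential in $L^{n-1}(\Sigma)$ that lowers the index of $\D_g$ to $k-1$. No regularization is needed. Optimization over potentials of given $L^p$ norm is classical \cite{AsH}, and a related reformulation for positive conformal eigenvalues appears in \cite{HPP2}. Taking a weak limit before computing a first variation is also the scheme of \cite{Vin2}.

Section \ref{Stability} reduces the construction of examples to the choice of a Robin potential. Theorems \ref{Sharp} and \ref{Every} are proved in Sections \ref{Prescribing} and \ref{Large}. The use of graphs and transversality to produce multiple eigenvalues goes back to Colin de Verdi\`ere \cite{CdV}.

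\section{Preliminaries}\label{Prelim}

\noindent{\bf Assumptions and conventions.} We put $p=n-1$. Then $(q-2)p=q$, $(q-2)(p-1)=2$, and the exponents $p$ and $q/2$ are conjugate. The norm of $L^s(\Sigma)$ is $\|\cdot\|_s$, and that of the trace space $H^{1/2}(\Sigma)\subset L^q(\Sigma)$ is $\|\cdot\|$. Riemannian measures are usually omitted from integrals.

A \emph{pair} $(g,b)$ consists of a smooth metric on $\overline M$ and a H\"older continuous function $b$ on $\Sigma$. Its boundary operator is $B_g-b$. The theorems concern $b=0$; other values are used to build examples.

\subsection{The quadratic form}

Fix a pair and set
\[
X=\Big\{f\in H^{1/2}(\Sigma):\int_\Sigma f\,\partial_\nu w=0\text{ for all }w\in\ker L_g^D\Big\}.
\]
By the Fredholm alternative, $X$ is the space of traces of $W^{1,2}$ solutions of $L_g\phi=0$. Let $\HH_gf$ be the solution with trace $f$ that is $L^2$-orthogonal to $\ker L_g^D$. For $V\in L^p(\Sigma)$ define the bounded form
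\[
\E_V(f)=\int_M\big(|\nabla\HH_gf|^2+c_nR_g(\HH_gf)^2\big)+\int_\Sigma(2c_nh_g-b+V)f^2
\]
on $X$, and put $\E=\E_0$. The map $\HH_g:X\to L^2(M)$ is compact, and $V$ is the sum of a bounded function and one of small $L^p$ norm. Hence Ehrling's lemma gives
\begin{equation}\label{garding}
\E_V(f)\ge c\|f\|^2-C\|f\|_2^2 .
\end{equation}
By the spectral theorem there is an $\E_V$-orthogonal splitting
\begin{equation}\label{splitting}
X=X_-\oplus K\oplus X_+,
\end{equation}
where $K$ is the kernel of $\E_V$, and $\E_V$ is negative definite on $X_-$ and coercive on $X_+$. The numbers $\ind\E_V=\dim X_-$ and $\nul\E_V=\dim K$ are finite. Under norm convergence of forms, $\ind$ is lower semicontinuous and $\ind+\nul$ is upper semicontinuous.

The trace map identifies the space of weak solutions of
\begin{equation}\label{robin}
L_g\phi=0\ \text{ in }M,\qquad (B_g-b+V)\phi=0\ \text{ on }\Sigma
\end{equation}
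with $K$. Indeed, the trace of a solution lies in $K$, and a solution with zero trace has zero Cauchy data and so vanishes. Conversely, if $f\in K$, then $(B_g-b+V)\HH_gf$ annihilates $X$. It therefore equals $\partial_\nu w$ for some $w\in\ker L_g^D$, and $\HH_gf-w$ solves \eqref{robin}.

\begin{definition}\label{generalized}
For $b=0$ and $u\in L^q_{>0}(\Sigma)$, the \emph{$k$-th generalized eigenvalue} is
\[
\lambda_k(u)=\inf_{S\subset X,\ \dim S=k}\ \max_{f\in S\setminus\{0\}}\frac{\E(f)}{\int_\Sigma u^{q-2}f^2}.
\]
\end{definition}

For smooth positive $u$ these are the eigenvalues of \eqref{weighted}, by the preceding paragraph. If $\lambda_1(L_g^D)>0$, then $X=H^{1/2}(\Sigma)$ and $\HH_gf$ minimizes the energy among extensions of $f$. In that case the definition agrees with the one in \cite{PA}, and indices may be computed on $W^{1,2}(M)$. Directly from the definition,
\begin{equation}\label{dictionary}
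\lambda_k(u)\ge-s\quad\Longleftrightarrow\quad\ind\E_{su^{q-2}}\le k-1 .
\end{equation}

\begin{lemma}\label{firstorder}
Consider the splitting \eqref{splitting} for $\E_V$ and a subspace $K'\subset K$. Let $W_t\to W$ in $L^p(\Sigma)$ as $t\to0^+$, possibly along a sequence. For small $t>0$:
\begin{enumerate}[(i)]
\item if $\int_\Sigma Wf^2$ is positive definite on $K'$, then $\E_{V+tW_t}$ is positive definite on $K'\oplus X_+$;
\item if $\int_\Sigma Wf^2$ is negative definite on $K'$, then $\E_{V+tW_t}$ is negative definite on $X_-\oplus K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), for $f\in K'$, $v\in X_+$ and small $t$,
\[
\E_{V+tW_t}(f+v)\ge c\|v\|^2+t\big(c\|f\|^2-C\|f\|\|v\|-C\|v\|^2\big),
\]
and the right side is positive definite for small $t$. Case (ii) is the same with the signs reversed.
\end{proof}

\subsection{Elliptic estimates}

We write $(g_j,b_j)\to(g,b)$ if the following hold:
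\begin{enumerate}[(i)]
\item $g_j\to g$ uniformly, and $g_j$ is bounded in $C^{0,1/2}(\overline M)$;
\item $R_{g_j}$ is uniformly bounded and converges to $R_g$ almost everywhere;
\item $2c_nh_{g_j}-b_j\to2c_nh_g-b$ in $C^{0,\alpha}(\Sigma)$ for some $\alpha>0$.
\end{enumerate}

\begin{lemma}\label{regularity}
Weak solutions of \eqref{robin} with H\"older continuous $V$ lie in $C^{1,\alpha}(\overline M)$ for some $\alpha>0$. If the components of $\Psi\in W^{1,2}(M;\R^s)$ solve \eqref{robin} with $V=t|\Psi|^{q-2}$ and $0\le t\le1$, then $\Psi$ is bounded in some $C^{1,\alpha}(\overline M)$ in terms of its $W^{1,2}$ norm. The bound is uniform in $t$ and along any convergent sequence of pairs.
\end{lemma}

\begin{proof}
The first statement is the Schauder estimate for conormal problems \cite[Chapter 5]{Lieberman}. For the second, test the equation of a component $\phi$ with $\phi\min(|\phi|,l)^{2j}$. The term containing $V$ is nonnegative and can be dropped. The remaining boundary term is absorbed using the inequality $\int_\Sigma v^2\le\epsilon\int_M|\nabla v|^2+C\epsilon^{-1}\int_Mv^2$, $0<\epsilon\le1$. Moser iteration, as in \cite[Section 2.3]{PA}, then gives $\|\phi\|_{L^\infty}\le C\|\phi\|_{W^{1,2}}$.

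Now $V$ is bounded, so the De Giorgi--Nash estimate bounds $\Psi$, and hence $V$, in a H\"older norm. The Schauder estimate finishes the proof. Only the bounds in (i)--(iii) enter these estimates.
\end{proof}

\section{Boundary Zero Sets}\label{Zero}

\begin{proposition}\label{zeroset}
Let $V$ be H\"older continuous and let $\phi\not\equiv0$ solve \eqref{robin}. Then $\phi^{-1}(0)\cap\Sigma$ lies in a countable union of Lipschitz hypersurfaces of $\Sigma$, and can be covered by $C\rho^{2-n}$ balls of radius $\rho$ for all $\rho\in(0,1)$.
\end{proposition}

We begin with a statement that involves no equation. Let $f$ be a continuous function on a domain of $\R^{n-1}$ which vanishes identically on no ball. Balls are closed, $|f|_B$ is the supremum norm on $B$, and $\PP_D$ is the space of polynomials of degree at most $D$. Put
\[
\omega_D(B)=\min_{P\in\PP_D}\frac{|f-P|_B}{|f|_B}.
\]

\begin{lemma}\label{covering}
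For each $D\ge0$ there are $\epsilon_D>0$ and $C_D\ge1$, depending only on $D$ and $n$, with the following property. Suppose that $B=B(x_0,4R)$ has \emph{type $D$}, in the sense that
\[
\omega_D(B')\le\epsilon_D\Big(\frac{\rad B'}{\rad B}\Big)^{1/2}\quad\text{for all balls }B'\subset B.
\]
Then $Z=f^{-1}(0)\cap B(x_0,R)$ lies in countably many Lipschitz hypersurfaces, and can be covered by $C_D(R/\rho)^{n-2}$ balls of radius $\rho$ whenever $0<\rho\le R$.
\end{lemma}

\begin{proof}
For $D=0$ take $\epsilon_0=1/4$; then $Z$ is empty. Let $D\ge1$, assume the lemma for $D-1$, and normalize $B=B(0,4)$. We choose a constant $\delta$ and then $\epsilon=\epsilon_D\le\delta/2$.

\smallskip
\noindent\emph{Step 1: for small $\delta$, every ball $B'\subset B$ with $\omega_{D-1}(B')\le\delta$ has type $D-1$.}
Let $B_2\subset B_1\subset B$ be balls whose radii have ratio $\theta\le1$. Let $P\in\PP_D$ and $P'\in\PP_{D-1}$ be best approximations of $f$ on $B_1$. Since $|P-P'|_{B_1}\le2\omega_{D-1}(B_1)|f|_{B_1}$, Taylor expansion of $P$ shows that the distance from $f$ to $\PP_{D-1}$ on $B_2$ is at most
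\[
\big(C\theta^D\omega_{D-1}(B_1)+\omega_D(B_1)\big)|f|_{B_1}.
\]
Also $|P'|_{B_2}\ge c\theta^{D-1}|P'|_{B_1}$. Hence, if $\omega_{D-1}(B_1)$ is at most a small multiple of $\theta^{D-1}$, we have $|f|_{B_2}\ge\frac c2\theta^{D-1}|f|_{B_1}$ and
\begin{equation}\label{decay}
\omega_{D-1}(B_2)\le C\theta\,\omega_{D-1}(B_1)+C\theta^{1-D}\omega_D(B_1).
\end{equation}

Fix $\theta_0<1$ with $C\theta_0\le\frac12\theta_0^{1/2}$. Any ball $B''\subset B'$ is reached from $B'$ by a nested chain of balls with ratios $\theta_0$, except for a last ratio in $[\theta_0,1]$. On the $i$-th ball, $\omega_D\le\delta\theta_0^{i/2}$. For small $\delta$, induction using \eqref{decay} gives $\omega_{D-1}\le C\delta\theta_0^{i/2}$ on that ball. So $\omega_{D-1}(B'')\le C\delta(\rad B''/\rad B')^{1/2}$, and it suffices to take $C\delta\le\epsilon_{D-1}$.

\smallskip
\noindent\emph{Step 2: a cone condition.}
In this step constants may depend on $\delta$ but not on $\epsilon$. By Step 1 we may assume $\omega_{D-1}(B)>\delta$. For $x\in Z$, let $s_x$ be the largest dyadic $s\le2$ with $\omega_{D-1}(B(x,s))\le\delta$, and let $s_x=0$ if there is none. Let $P_{x,s}\in\PP_D$ be a best approximation on $B(x,s)$, with constant top derivative $\Theta_{x,s}=\nabla^DP_{x,s}$. Let $\Theta$ be the corresponding tensor for $B$.

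For dyadic $s\in(s_x,2]$ we have $(\delta-\epsilon)|f|_{B(x,s)}\le C|\Theta_{x,s}|s^D$, and therefore
\begin{equation}\label{increment}
|P_{x,s}-P_{x,s/2}|_{B(x,s/2)}\le C\epsilon|\Theta_{x,s}|s^{D+1/2}.
\end{equation}
The same comparison holds between $B$ and $B(x,2)$. In particular $\Theta\ne0$, and we scale $f$ so that $\max_{|v|=1}|\Theta(v,\dots,v)|=1$. Let the maximum be attained at $e$. Iterating \eqref{increment} for small $\epsilon$ gives
\[
|\Theta_{x,s}-\Theta|\le C\epsilon,\qquad |f|_{B(x,s)}\le Cs^D
\]
for all dyadic $s\in[s_x,2]$. Thus $|\nabla^jP_{x,s}(x)|\le Cs^{D-j}$. Summing \eqref{increment} from $s$ down to $s_x$ improves this to
\[
|\nabla^jP_{x,s}(x)|\le Cs_x^{D-j}+C\epsilon s^{D-j}\qquad(j<D).
\]

Now let $y\in Z\setminus\{x\}$ satisfy $s_x\le\epsilon|x-y|$, and take a dyadic $s$ with $|x-y|\le s<2|x-y|$. Since $f(y)=0$, we have $|P_{x,s}(y)|\le C\epsilon s^D$. Taylor's formula yields $|\Theta(v,\dots,v)|\le C\epsilon$ for $v=(y-x)/|y-x|$. Fix $\epsilon$ with $C\epsilon\le\frac12$, so that $v$ stays away from $\pm e$. If $\Pi$ is the orthogonal projection onto $e^\perp$, we obtain $c_0>0$ such that
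\begin{equation}\label{cone}
|\Pi(x-y)|\ge c_0|x-y|\quad\text{for }x,y\in Z\text{ with }\min(s_x,s_y)\le\epsilon|x-y|.
\end{equation}

\smallskip
\noindent\emph{Step 3: covering.}
By \eqref{cone}, the points with $s_x=0$ lie on a Lipschitz graph. The others are covered by countably many balls $B(x,s_x/4)$, to which the induction hypothesis applies by Step 1. This proves the first assertion.

For the second, put $t_x=\max(s_x/4,\rho)$. By Vitali's lemma there are $x_i\in Z$ such that, with $t_i=t_{x_i}$, the balls $B(x_i,t_i)$ cover $Z$ and the balls $B(x_i,t_i/5)$ are disjoint. Consider the discs in $e^\perp$ with centers $\Pi x_i$ and radii $c_0t_i/10$. If two of them meet, then $|\Pi(x_i-x_j)|\le c_0|x_i-x_j|/2$, so \eqref{cone} forces
\[
4\min(t_i,t_j)\ge\epsilon|x_i-x_j|\ge\epsilon(t_i+t_j)/5.
\]
By disjointness of the balls, each disc meets a bounded number of others. Hence $\sum t_i^{n-2}\le C$. Each set $Z\cap B(x_i,t_i)$ is covered by $C_{D-1}(t_i/\rho)^{n-2}$ balls of radius $\rho$, trivially if $t_i=\rho$ and by induction otherwise. Summing over $i$ completes the proof.
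\end{proof}

\begin{proof}[Proof of Proposition \ref{zeroset}]
It suffices to work near a point $x_0\in\Sigma$. As in \cite{Li}, we first reduce to a Neumann problem and reflect. Let $0\le\chi\le1$ be a cutoff equal to $1$ near $x_0$. If its support is small, the problem
\[
-\Delta_g\phi_0+(\chi c_nR_g+1-\chi)\phi_0=1-\chi,\qquad \partial_\nu\phi_0+\chi(2c_nh_g-b+V)\phi_0=0
\]
is coercive. Its solution lies in $C^{1,\alpha}(\overline M)$, and it is positive by the maximum principle and Hopf's lemma. Near $x_0$, the quotient $w=\phi/\phi_0$ satisfies $\Div_g(\phi_0^2\nabla w)=0$ and $\partial_\nu w=0$.

In Fermi coordinates $(x,t)$, the even extension of $w$ solves $\Div(A\nabla w)=0$, where $A$ is Lipschitz, symmetric, uniformly elliptic and block diagonal. By unique continuation, $w$ vanishes on no open set. For $x$ near $x_0$, write $|w|_s$ for the supremum over the $n$-dimensional ball $B_s$ of radius $s$ about $(x,0)$. The doubling inequality of Garofalo and Lin \cite{GL}, together with local boundedness, gives an integer $D$ such that $|w|_{2s}\le2^D|w|_s$ for all such $x$ and all small $s$.

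Let $e(s)|w|_s$ be the distance, in the supremum norm on $B_s$, from $w$ to the polynomials of degree at most $D$ which are even in $t$ and solve $\Div(A(x,0)\nabla P)=0$. Let $v$ solve this constant coefficient equation in $B_{s/2}$ with boundary values $w$. Then $v$ is even. The interior gradient estimate gives $|(A-A(x,0))\nabla w|\le C|w|_s$ on $B_{s/2}$, so $|w-v|_{s/2}\le Cs|w|_s$. If $P$ is the best approximation on $B_s$, the Taylor polynomial of degree $D$ of $v-P$ is again an even solution. Using it together with doubling, we find for dyadic $\theta\le1/4$ that
\[
e(\theta s)\le C\theta\,e(s)+C_\theta s .
\]
Fixing $\theta$ small and iterating gives $e(s)\le Cs^{1/2}$.

An even polynomial solution is determined by its restriction to $\{t=0\}$. Its supremum on $B_s$ is therefore at most a uniform multiple of its supremum on $B_s\cap\{t=0\}$. For small $s$ the same follows for $w$. Hence $f=w(\cdot,0)$ vanishes identically on no ball, and $\omega_D(B')\le C(\rad B')^{1/2}$ for all small balls $B'$ near $x_0$. A sufficiently small ball about $x_0$ thus has type $D$, and Lemma \ref{covering} applies.
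\end{proof}

\section{Optimal Potentials: Proof of Theorem \ref{Main}}\label{Optimal}

Fix a pair and an integer $k$ with $1\le k\le\ind\E$. Call $V\in L^p(\Sigma)$ \emph{admissible} if $\ind\E_V\le k-1$, and put
\[
a_k=\inf\{\|V\|_p:V\text{ is admissible}\}.
\]
An admissible potential of norm $a_k$ is \emph{optimal}. A map $\Psi\in W^{1,2}(M;\R^s)$ is \emph{optimal} if $V=|\Psi|^{q-2}$ is an optimal potential and the components of $\Psi$ solve \eqref{robin}.

\begin{proposition}\label{potentials}
The set of admissible potentials is weakly sequentially closed, optimal potentials exist, and $a_k>0$. Every optimal potential $V$ comes from an optimal map with $\nul\E_V$ components. It is H\"older continuous and positive almost everywhere, and
\[
\ind\E_V=k-1,\qquad 1\le\nul\E_V\le\ind\E-k+1.
\]
\end{proposition}

\begin{proof}
Large constants are admissible by \eqref{garding}. Suppose $V_j\rightharpoonup V$ in $L^p$ and $\E_V$ is negative definite on a $k$-dimensional space. Products of elements of $X$ lie in $L^{q/2}$, so $\E_{V_j}$ is negative definite on that space for large $j$. This proves weak closedness, and hence existence. Zero is not admissible, so $a_k>0$.

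Let $V$ be optimal. Its positive part is admissible, so $V\ge0$. Consider the splitting \eqref{splitting} for $\E_V$, and put $l=\dim X_-\le k-1$ and $m=\dim K$. Then $l+m\ge k$, since otherwise $(1-t)V$ would be admissible for small $t>0$. Let $K'\subset K$ be \emph{any} subspace of dimension $l+m-k+1$. We claim that
\begin{equation}\label{EL}
V^{p-1}\text{ is a sum of squares of elements of }K'.
\end{equation}

For an $L^2$-orthonormal basis $(e_i)$ of $K'$, such sums are the functions $\sum C_{ij}e_ie_j$ with $C$ positive semidefinite. The integral of this function is $\tr C$, so these sums form a closed convex cone in $L^{q/2}$. If \eqref{EL} fails, the Hahn--Banach theorem gives $W\in L^p$ such that
\[
\int_\Sigma WV^{p-1}<0\qquad\text{and}\qquad\int_\Sigma Wf^2\ge0\quad\text{for all }f\in K'.
\]
After adding a small constant to $W$, the second inequality is strict for $f\ne0$. The space $K'\oplus X_+$ has codimension $k-1$, so $V+tW$ is admissible for small $t>0$ by Lemma \ref{firstorder}. Its norm is less than $\|V\|_p$, a contradiction. This proves \eqref{EL}.

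Diagonalizing $C$ gives $V^{p-1}=|\Psi|^2$, that is, $V=|\Psi|^{q-2}$, for a map $\Psi$ whose $m$ components solve \eqref{robin}. By Lemma \ref{regularity}, $V$ is H\"older continuous and all elements of $K$ are continuous. By Proposition \ref{zeroset}, $V>0$ almost everywhere.

Suppose $l<k-1$. Then $\dim K'\le m-1$, so we can choose $K'$ to consist of functions that vanish at a given point where $V>0$. This contradicts \eqref{EL}, and thus $l=k-1$. Finally, $\E(f)<\E_V(f)\le0$ for nonzero $f\in X_-\oplus K$, whence $k-1+m\le\ind\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $b=0$, so that $\ind\E=N([g])$. Let $k\le N([g])$ and $u\in L^q_{>0}(\Sigma)$. By \eqref{dictionary}, $\lambda_k(u)<0$. If $\lambda_k(u)$ is finite, then $|\lambda_k(u)|u^{q-2}$ is admissible and has norm $-F_k(u)$. So $F_k(u)\le-a_k$ in all cases.

Conversely, if $V$ is admissible and positive almost everywhere, then \eqref{dictionary} gives $F_k(V^{1/(q-2)})\ge-\|V\|_p$. By Proposition \ref{potentials}, it follows that $\Lambda_k=-a_k<0$ is attained, and that $u$ is a maximizer exactly when $|\lambda_k(u)|u^{q-2}$ is optimal. An optimal potential is a uniform limit of larger smooth positive functions, which are admissible. So the supremum over smooth metrics is also $-a_k$.

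For a normalized maximizing sequence $u_j$, a subsequence of the potentials $|\lambda_k(u_j)|u_j^{q-2}$ converges weakly to an optimal potential. The norms converge as well, so the convergence is strong in $L^p$. Thus $u_j$ converges in $L^q$ to a maximizer. For $k=1$ the admissible set is convex, and strict convexity of $L^p$ gives uniqueness. For $k\ge2$, a potential which is optimal for $k-1$ is admissible for $k$. It has index $k-2$, so it is not optimal for $k$. Hence $a_k<a_{k-1}$, which completes (1).

Let $u$ be a maximizer, scaled so that $\lambda_k(u)=-1$, and put $V=u^{q-2}$. Then $E_k(u)$ is the solution space of \eqref{robin}. Proposition \ref{potentials} gives \eqref{squares}, and together with \eqref{dictionary} it gives $\lambda_{k-1}(u)<-1$ when $k\ge2$. The map $\Psi=(\phi_1,\dots,\phi_r)$ lies in $C^{1,\alpha}(\overline M)$ and solves
\[
L_g\Psi=0,\qquad B_g\Psi=-|\Psi|^{q-2}\Psi .
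\]
The map $y\mapsto|y|^{q-2}y$ has a locally H\"older continuous derivative, and it is smooth for $y\ne0$. By Schauder theory, $\Psi\in C^{2,\alpha}(\overline M)$ for a smaller $\alpha$, and $\Psi$ is smooth away from $u^{-1}(0)$. Since $u=|\Psi|$ on $\Sigma$, this and Proposition \ref{zeroset} prove (2) and (3).

Finally, let $k>N([g])$. If $\lambda_k(\D_g)=0$, then $\ind\E<k\le\ind\E+\nul\E$, and so $\lambda_k(u)=0$ for all $u$. If $\lambda_k(\D_g)>0$, then $\E$ is coercive on a subspace of codimension at most $k-1$. Fix $x_0\in\Sigma$ and put $\beta=\dist(\cdot,x_0)^{-1}$. Since $\dim\Sigma\ge2$, the Hardy--Kato inequality \cite{Herbst} gives $\int_\Sigma\beta f^2\le C\|f\|^2$. Hence $\lambda_k(u)\ge c>0$ for all smooth positive $u$ with $u^{q-2}\le\beta$. As $\beta\notin L^p(\Sigma)$, we get $\Lambda_k=+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Alternative}]
The equation in (1) follows from $u=|\phi_1|$. Suppose $\lambda_1(L_g^D)>0$ and $k\ge2$, and put $V=|\lambda_k(u)|u^{q-2}$. The Dirichlet principle gives $\E_V(|f|)\le\E_V(f)$, so the lowest eigenvalue of $\E_V$ has a nonnegative eigenfunction. That eigenvalue is negative, so this eigenfunction is $L^2(\Sigma)$-orthogonal to $\phi_1$. Since $\phi_1\ne0$ almost everywhere, it changes sign.

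For (2) we follow \cite[Section 7]{PA}. The function $|\Psi|$ is subharmonic, so $|\Phi|\le1$. The metric $g_{\hat u}$ is scalar flat, so $\Phi$ is harmonic by \eqref{covariance}. Where $u>0$ on $\Sigma$, we have $|\Phi|=1$ and $\partial_\nu\Phi$ is a multiple of $\Phi$. For the weak formulation, let $Y:M\to\R^r$ be bounded, with $\int_M\hat u^2|\nabla Y|^2<\infty$ and $Y\cdot\Phi=0$ almost everywhere on $\Sigma$. Then $\hat uY\in W^{1,2}$ and $\Psi\cdot Y\in W_0^{1,2}$, so
\[
\int_M\hat u^2\langle\nabla\Phi,\nabla Y\rangle=\int_M\langle\nabla\Psi,\nabla(\hat uY)\rangle-\int_M\langle\nabla\hat u,\nabla(\Psi\cdot Y)\rangle=0.\qedhere
\]
\end{proof}

\section{From Robin Potentials to Metrics}\label{Stability}

We now show that examples for pairs with $b>0$ yield examples with $b=0$.

\begin{lemma}\label{compactness}
Let $(g_j,b_j)\to(g,b)$, where $\lambda_1(L_g^D)>0$ and $1\le k\le\ind\E$. Then $\lambda_1(L_{g_j}^D)>0$ for large $j$, and the associated forms $\E^j$ converge to $\E$ in norm. Any sequence of optimal maps $\Psi_j:\overline M\to\R^s$ for $(g_j,b_j)$ has a subsequence converging in $C^1(\overline M)$ to an optimal map for $(g,b)$.
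\end{lemma}

\begin{proof}
Since $R_{g_j}\to R_g$ in $L^{n/2}$, the energy forms on $W^{1,2}(M)$ converge in norm. The limit is coercive on $W^{1,2}_0(M)$. This gives the first assertion, as well as norm convergence of $\HH_{g_j}$ and of $\E^j$.

If $V_*$ is optimal for $(g,b)$ and $\eta>0$, then $\E_{V_*+\eta}$ is coercive on a subspace of codimension $k-1$. So $V_*+\eta$ is admissible for $(g_j,b_j)$ when $j$ is large. Hence $V_j=|\Psi_j|^{q-2}$ satisfies $\limsup\|V_j\|_p\le a_k$, and $\Psi_j$ is bounded in $L^q(\Sigma)$. The form $\E^j$ is nonpositive on the components of $\Psi_j$, so \eqref{garding} bounds them in $W^{1,2}(M)$. By Lemma \ref{regularity}, a subsequence converges in $C^1$ to a map $\Psi$ whose components solve \eqref{robin} with $V=|\Psi|^{q-2}$. Since $\E^j_{V_j}\to\E_V$ in norm, $V$ is admissible. As $\|V\|_p\le a_k$, it is optimal.
\end{proof}

The next lemma is a boundary layer version of Lohkamp's principle that scalar curvature can be lowered by $C^0$-small deformations \cite{Lohkamp}. See \cite{BH} for other deformations near a boundary.

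\begin{lemma}\label{lowering}
If $b$ is smooth and positive, there are smooth metrics $g_\delta$ such that $(g_\delta,0)\to(g,b)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Write $g=dt^2+\gamma_t$ near $\Sigma$, where $t$ is the distance to $\Sigma$. Since $\dim\Sigma\ge2$, there exist local fields $S_a$ of trace-free $\gamma_0$-symmetric endomorphisms of $T\Sigma$ of unit length. Take a subordinate finite partition of unity $\sum\chi_a^2=1$, and functions $\zeta_a\in C_c^\infty(0,1)$ with disjoint supports and $\int(\zeta_a')^2=1$. Put
\[
S(s,x)=\sqrt{b(x)/c_n}\,\sum_a\zeta_a(s)\chi_a(x)S_a(x),\qquad\text{so that}\quad c_n\int_0^1|\partial_sS|^2\,ds=b.
\]
Let $U=\exp(\sqrt\delta\,S(t/\delta,x))$ and $\tilde g=dt^2+\gamma_t(U\cdot,U\cdot)$. This metric equals $g$ near $\Sigma$ and for $t\ge\delta$. It converges uniformly to $g$ and is bounded in $C^{0,1/2}$.

For a metric $dt^2+\gamma_t$ with $A=\frac12\gamma_t^{-1}\partial_t\gamma_t$, the scalar curvature is
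\[
R_{\gamma_t}-2\partial_t\tr A-(\tr A)^2-\tr(A^2).
\]
Since $\det U=1$, passing to $\tilde g$ does not change $\tr A$, while $A$ becomes $\delta^{-1/2}\partial_sS+O(1)$. Thus $\kappa=c_n(R_{\tilde g}-R_g)$ is supported in $\{0<t<\delta\}$ and satisfies
\[
\kappa=-c_n\delta^{-1}|\partial_sS|^2+O(\delta^{-1/2}),\qquad\int_0^\delta\kappa\,dt=-b+O(\delta^{1/2}).
\]
These expansions may be differentiated along $\Sigma$.

Set $\psi(t,x)=\int_t^\delta(s-t)\kappa(s,x)\,ds$ for $t\le\delta$, and $\psi=0$ elsewhere. Then $\psi$ and its tangential derivatives are $O(\delta)$, while $\partial_t\psi=O(1)$ and $\partial_t^2\psi=\kappa$. In $L_{\tilde g}(1+\psi)$ the terms $-\partial_t^2\psi$ and $\kappa$ cancel, so $L_{\tilde g}(1+\psi)=O(1)$. Since $\partial_\nu=-\partial_t$, we also have
\[
B_{\tilde g}(1+\psi)=2c_nh_g-b+O(\delta^{1/2})\quad\text{in }C^1(\Sigma).
\]
By \eqref{covariance}, the metrics $g_\delta=(1+\psi)^{\frac4{n-2}}\tilde g$ have the required properties.
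\end{proof}

Fix integers $1\le k\le N$ and $r\ge1$, and an open set $\UU\subset C^1(\Sigma;\R^r)$. Consider the following properties of a pair.
\begin{enumerate}
\item[$(A_r)$] $\lambda_1(L_g^D)>0$, $\ind\E=N$, $\nul\E=0$, and no optimal map has fewer than $r$ components.
\item[$(B_r)$] Property $(A_r)$ holds, $\nul\E_V\le r$ for every optimal $V$, and every optimal map with $r$ components restricts to an element of $\UU$.
\end{enumerate}
For $b=0$, property $(A_r)$ says that $g$ is nondegenerate with $N([g])=N$ and that all maximizers of $F_k$ have rank at least $r$. Under $(B_r)$, their rank and multiplicity both equal $r$.

\begin{proposition}\label{transfer}
If a pair with $b>0$ has property $(A_r)$ or $(B_r)$, then so does $(g',0)$ for all $g'$ in a nonempty open set of metrics.
\end{proposition}

\begin{proof}
By Lemma \ref{compactness}, if the limit of a sequence of pairs has one of these properties, then so do all but finitely many terms. For the bound on $\nul\E_V$, use that $\ind+\nul$ is upper semicontinuous and that every optimal potential has index exactly $k-1$. Apply this three times: to a smooth approximation of $b$, to the sequence in Lemma \ref{lowering}, and to smoothly convergent sequences of metrics.
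\end{proof}

\section{Prescribing the Rank: Proof of Theorem \ref{Sharp}}\label{Prescribing}

A \emph{model of type $(l,m)$} is a pair with $b>0$, $\lambda_1(L_g^D)>0$ and $\ind\E=l$, together with a basis $e_1,\dots,e_m$ of the kernel $K$ of $\E$ such that the products $e_ie_j$, $i\le j$, are linearly independent on $\Sigma$. For a model we can choose smooth functions $W_A$, depending linearly on a symmetric $m\times m$ matrix $A$, such that
\[
\int_\Sigma W_Ae_ie_j=A_{ij}.
\]

\subsection{Optimal maps near a model}

\begin{proposition}\label{bifurcation}
Let $(g,b)$ be a model of type $(k-1,m)$ and let $1\le r\le m$. Let $\UU$ be an $O(r)$-invariant open neighborhood of $\Psi_0=(e_1,\dots,e_r)$ in $C^1(\Sigma;\R^r)$. Then some pair $(g,b')$ with $b'>0$ has property $(B_r)$ with $N=k-1+m$.
\end{proposition}

\begin{proof}
The forms $\E_V$, and the splitting \eqref{splitting} for $\E$, refer to $(g,b)$ throughout. The function $V_0=|\Psi_0|^{q-2}$ is H\"older continuous and positive almost everywhere. Let $W=W_A$ with $A=\diag(0_r,\eta I_{m-r})$, where $\eta>0$ is so small that $\int_\Sigma(V_0-W)f^2$ is positive definite on $K$. Put $b_t=b+t(V_0-W)$, which is positive for small $t>0$.

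By Lemma \ref{firstorder}, the form of $(g,b_t)$ has index $N$ and no kernel for small $t>0$. By the same lemma, for each $\epsilon>0$ the potential $t(V_0+\epsilon)$ is admissible for $(g,b_t)$ when $t$ is small, because the resulting form is $\E_{t(W+\epsilon)}$.

Take any sequence $t_j\to0^+$ and any optimal maps $t_j^{1/(q-2)}\Psi_j:\overline M\to\R^s$ for $(g,b_{t_j})$. Their potentials are $t_jV_j$ with $V_j=|\Psi_j|^{q-2}$, and $\limsup\|V_j\|_p\le\|V_0\|_p$. By \eqref{garding} and Lemma \ref{regularity}, a subsequence of $\Psi_j$ converges in $C^1$ to a map $\Psi$ with components in $K$. Put $V=|\Psi|^{q-2}$, so that $\|V\|_p\le\|V_0\|_p$.

The forms $\E_{t_j(V_j-V_0+W)}$ have index $k-1$. By Lemma \ref{firstorder}(ii), it follows that $\int_\Sigma(V-V_0+W)f^2\ge0$ for all $f\in K$. Summing over $f=e_1,\dots,e_r$ gives
\[
\int_\Sigma VV_0^{p-1}\ge\int_\Sigma V_0^p .
\]
So equality holds in H\"older's inequality, and $V=V_0$.

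Write $\Psi=C(e_1,\dots,e_m)^T$ for an $s\times m$ matrix $C$. Since $|\Psi|^2=|\Psi_0|^2$ on $\Sigma$, independence of the products gives $C^TC=\diag(I_r,0)$. Thus $s\ge r$. If $s=r$, then $\Psi\in O(r)\Psi_0$, and $\Psi_j\in\UU$ for large $j$. Finally, $V_j-V_0+W\to W$. By Lemma \ref{firstorder}(i), the forms above are positive definite on $\operatorname{span}(e_{r+1},\dots,e_m)\oplus X_+$, which has codimension $k-1+r$. Their nullity is therefore at most $r$. As the sequences were arbitrary, $(g,b_t)$ has property $(B_r)$ for all small $t>0$.
\end{proof}

\subsection{Construction of models}

\begin{lemma}\label{cube}
For every $m\ge1$ there is a model of type $(1,m)$ on an $n$-manifold with connected boundary. If $m\ge2$, it can be chosen so that $e_1$ and $e_2$ have no common zero.
\end{lemma}

\begin{proof}
Remove from $\mathbb S^n$ a set of $m$ equally spaced points on a great circle of the equator. The Gromov--Lawson construction \cite{GrL}, which is rotationally symmetric about each point, gives a metric of positive scalar curvature with $m$ product ends. Its upper half $P_\infty$ has totally geodesic boundary, has ends $\mathbb S^{n-1}_+\times[0,\infty)$, and admits an isometry permuting these ends cyclically. Cut each end at length $T$ to get $P_T$, with new faces $F_1,\dots,F_m$.

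Take one copy of $P_T$ for each element of $\{\pm1\}^m$, and glue two copies along $F_i$ when their labels differ only in the $i$-th entry. The result is a smooth manifold $(\overline M,g)$ with connected boundary, $R_g>0$ and $h_g=0$. In particular $\lambda_1(L_g^D)>0$. It has $m$ commuting reflections. For $I\subset\{1,\dots,m\}$, the functions which are odd under the reflections in $I$ and even under the others correspond to functions on $P_T$ that vanish on $\bigcup_{i\in I}F_i$.

Fix a smooth, cyclically invariant, nonzero function $\beta\ge0$ on $\partial P_\infty$, supported away from the ends. Let $\sigma_j(I)$ be the min-max values of the quotient
\[
\int_{P_T}(|\nabla\phi|^2+c_nR_g\phi^2)\Big/\int_{\Sigma\cap P_T}\beta\phi^2
\]
in the class $I$. By the maximum principle, $\sigma_1(I)$ is simple and has an eigenfunction which is positive off $\bigcup_{i\in I}F_i$. So $\sigma_1(I)$ is strictly increasing in $I$. By symmetry, $\sigma=\sigma_1(\{i\})$ does not depend on $i$. Let $e_i$ be the corresponding normalized eigenfunction, nonnegative on $P_T$ and extended to $\overline M$. It vanishes only on the copies of $F_i$, so $e_1$ and $e_2$ have no common zero.

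As $T\to\infty$, each $\sigma_j(I)$ tends to the corresponding value $\sigma_j^\infty$ of $P_\infty$. Indeed, compactly supported test functions give the upper bound. The numerator is uniformly equivalent to the squared $W^{1,2}$ norm and $\beta$ has compact support, so local weak limits of orthonormal eigenfunctions give the lower bound. Likewise, every $e_i$ converges locally uniformly to the positive first eigenfunction of $P_\infty$. Since $\sigma_1^\infty<\sigma_2^\infty$, for large $T$ we have
\[
\sigma_1(\emptyset)<\sigma<\sigma_2(\emptyset).
\]
Hence the form of $(g,\sigma\beta)$ has index $1$, and its kernel has basis $e_1,\dots,e_m$.

The products $e_ie_j$ with $i<j$ are nonzero and belong to distinct nontrivial characters of the reflection group. It remains to show that the squares $e_i^2$ are independent when $m\ge2$. Let $i,i'\ne j$, and consider the cylinder formed by the $j$-th end of $P_T$ and its mirror image. There $e_i$ and $e_{i'}$ are positive solutions of $L_g\phi=0$ with Neumann conditions on $\Sigma$, and $e_i/e_{i'}\to1$ uniformly at both ends. Since $R_g>0$, the maximum principle gives $e_i/e_{i'}\to1$ on the whole cylinder.

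Choose $x_j\in F_j\cap\Sigma$. After its columns are rescaled, the matrix $(e_i(x_j)^2)$ tends to the matrix with zeros on the diagonal and ones elsewhere, which is invertible. So the squares are independent for large $T$.

Fix such a $T$ and replace $\beta$ by $\beta+\eta$ with $\eta>0$ small. The numbers $\sigma_1(\{i\})$ remain equal by symmetry, and the other properties persist by continuity. This makes $b$ positive.
\end{proof}

\begin{lemma}\label{split}
Let $(g,b)$ be a model of type $(1,m)$ and let $0\le l<m$. There are models $(g,b')$ of type $(1+l,m-l)$ whose bases are arbitrarily $C^1$-close to $e_1,\dots,e_{m-l}$.
\end{lemma}

\begin{proof}
For small $A$, the form $\E_{W_A}$ is nondegenerate of index $1$ on $X'=X_-\oplus X_+$. Let $e_i(A)$ be the unique element of $e_i+X'$ that is $\E_{W_A}$-orthogonal to $X'$. It depends smoothly on $A$, and the matrix of $\E_{W_A}$ on these vectors is $A+O(|A|^2)$. By the inverse function theorem, for small $s>0$ we can make this matrix equal to $\diag(0_{m-l},-sI_l)$, with $A\to0$ as $s\to0$.

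The pair $(g,b-W_A)$ then has index $1+l$, and its kernel has basis $e_1(A),\dots,e_{m-l}(A)$. By Lemma \ref{regularity} these functions converge in $C^1$ as $s\to0$, so their products are independent for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
For (1), apply Lemma \ref{cube} with $m=N-1$ and Lemma \ref{split} with $l=k-2$. This gives a model of type $(k-1,N-k+1)$ in which $(e_1,\dots,e_r)$ has no zero if $r\ge2$. Let $\UU$ be the set of nowhere vanishing maps if $r\ge2$, and all of $C^1(\Sigma)$ if $r=1$. The result follows from Propositions \ref{bifurcation} and \ref{transfer} and Theorem \ref{Main}(3).

For (2), take the Euclidean unit ball with $b=n/2$. On spherical harmonics of degree $j$, the form $\E$ has eigenvalue $j-1$. So this is a model of type $(1,n)$ with $e_i=x_i$. Let $\UU$ be the set of maps that have $0$ as a regular value and have zero set diffeomorphic to $\mathbb S^{n-1-r}$, or empty if $r=n$. This set is open and $O(r)$-invariant, and it contains $(x_1,\dots,x_r)$. By the same two propositions, for a nonempty open set of metrics every maximizer of $F_2$ has rank $r$ and equals $|\Psi|$ for some $\Psi\in\UU$. The assertions follow.
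\end{proof}

\section{Large Rank on Every Manifold: Proof of Theorem \ref{Every}}\label{Large}

We use scalar flat metrics whose Dirichlet integral approximates that of an expander graph, and we let $b$ be very large. Optimal maps then solve an equation of Ginzburg--Landau type. Such equations were used for eigenvalue optimization by Karpukhin and Stern \cite{KS}. Gaining compactness from local stability is also an idea from that theory; see \cite{KS,Vin1}.

By Proposition \ref{transfer}, it suffices to find a pair on $\overline M$ with $b>0$ that has property $(A_{r+1})$ for some $N\ge k$. Suppose there is none.

\subsection{The metrics}

Choose $\theta\in(0,1)$ so small that
\begin{equation}\label{theta}
(\arccos\theta)^2>\frac{\pi^2}4-\frac2{45}\Big(\frac1r-\theta\Big).
\end{equation}
By Friedman's theorem \cite{Friedman}, for a suitable fixed $d$ there are arbitrarily large connected $d$-regular simple graphs $G$ whose normalized adjacency matrix has all eigenvalues other than $1$ in $[-\theta,\theta]$. Let $|G|$ be the number of vertices, and give each edge length $1$. An eigenfunction of the metric graph with eigenvalue $\kappa^2\in(0,\pi^2)$ restricts to an adjacency eigenvector with eigenvalue $\cos\kappa$. So the first positive eigenvalue of $G$ is at least $(\arccos\theta)^2$.

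Consider the comb in $\R^n$ made of the segment $[0,10d]$ of the $x_1$-axis and the $d$ rays in the positive $x_n$-direction that start at $x_1=10,20,\dots,10d$. For $1\le a\le3$ and large $T$, cut its closed $a$-neighborhood at height $x_n=4+T/2$. Take one copy for each vertex of $G$, and glue the end discs isometrically according to the edges, so that the result is orientable. We obtain nested flat manifolds $H_a$. They consist of \emph{blocks} $\{x_n\le4\}$ of fixed shape, joined by \emph{tubes} of radius $a$ and length $T$.

Put $H=H_1$. Let $\Pi:H_2\to G$ collapse the blocks to the vertices and project the tubes affinely onto the edges. On each tube $\mathbb B^{n-1}\times[0,T]$ of $H$, mark the boundary strip $\mathbb S^{n-2}_+\times[0,T]$. Let $\Gamma$ be the union of these strips.

Since $n\ge3$, an orientable thickening of a graph embeds in a coordinate ball. So we may regard $H_2$ as a subset of $M$, and extend its flat metric to a metric $g_0$ on $\overline M$. There are smooth compact domains $\Omega\supset H$, diffeomorphic to $\overline M$, with $\Gamma\subset\partial\Omega$ and $\Vol(\Omega\setminus H)$ arbitrarily small. To see this, choose disjoint smooth $n$-cells outside the interior of $H$: one resting on each strip, and finitely many balls filling most of the remaining volume. Join each cell to $\Sigma$ by its own thin channel in the connected set $\overline M\setminus H$. Removing the cells and channels, and rounding corners, does not change the diffeomorphism type.

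Since $R_{g_0}=0$ on $H$, the restriction of $c_nR_{g_0}$ to $\Omega$ has a smooth extension $\rho$ that is small in $L^n(M)$. The solution of $-\Delta_{g_0}w+\rho w=0$ with $w=1$ on $\Sigma$ tends uniformly to $1$ as $\Vol(\Omega\setminus H)\to0$. The metric $g=w^{\frac4{n-2}}g_0$ is scalar flat on $\Omega$.

\subsection{Estimates for optimal maps}

Consider the pair $(g,2c_nh_g+\tau)$ on $\Omega$, where $\tau$ is large and is not a Steklov eigenvalue. It has $b>0$, index at least $k$, and no kernel. By our assumption it has an optimal map with $r$ components. Dividing that map by $\tau^{1/(q-2)}$, we get $\Psi:\Omega\to\R^r$ with
\[
\Delta_g\Psi=0,\qquad\partial_\nu\Psi=W\Psi,\qquad W=\tau(1-|\Psi|^{q-2}),
\]
and the optimal potential is $\tau-W$. The maximum principle gives $|\Psi|\le1$, so $W\ge0$. Put $\omega=\Vol(\mathbb B^{n-1})$ and
\[
\NN(\phi)=\frac T\omega\int_\Omega|\nabla\phi|^2dv_g,\qquad\mm=\frac T\omega W\,d\sigma_g,\qquad\QQ(\phi)=\NN(\phi)-\int\phi^2\,d\mm .
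\]
The form $\QQ$ has index $k-1$ on $W^{1,2}(\Omega)$, and the components of $\Psi$ lie in its kernel. For vector-valued functions we sum over the components.

For each $T$ we first choose $|G|$ large, then $\Vol(\Omega\setminus H)$ small, and then $\tau$ large. The symbol $o(1)$ refers to $T\to\infty$ with these choices.

\begin{claim}\label{lower}
$\mm(\Omega)\ge\frac12d|G|\big((\arccos\theta)^2-o(1)\big)$.
\end{claim}

\begin{proof}
We use the standard averaging for graph-like domains; compare \cite{EP}. For $\phi\in W^{1,2}(H)$, define $\bar\phi$ at each vertex as the mean over its block. On each edge, let $\bar\phi$ be the cross-sectional mean, corrected by an affine function so that $\bar\phi$ is continuous. The Poincar\'e and trace inequalities on a block and on a cross-section give, for the flat metric,
\begin{equation}\label{averaging}
\int_G|\bar\phi'|^2\le(1+CT^{-1/2})\frac T\omega\int_H|\nabla\phi|^2,\qquad\frac1T\int_\Gamma|\phi-\bar\phi\circ\Pi|^2\le C\int_H|\nabla\phi|^2 .
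\end{equation}
Here $C=C(n,d)$, and the same estimates hold over any subgraph.

Normalize area on $\Gamma$ so that each strip has mass $1$. If $\int_G\bar\phi=0$, then \eqref{averaging} and the spectral gap of $G$ show that $\NN(\phi)$ is at least $(\arccos\theta)^2-o(1)$ times the integral of $\phi^2$ over $\Gamma$. Hence there is a bounded function $\mu\ge0$ on $\partial\Omega$, independent of $\tau$, such that $\int_\Omega|\nabla\phi|^2-\int_{\partial\Omega}\mu\phi^2$ has index at most $1$ and
\[
\frac T\omega\int_{\partial\Omega}\mu=\frac12d|G|\big((\arccos\theta)^2-o(1)\big).
\]
Since $k\ge2$, the potential $\tau-\mu$ is admissible. Convexity and optimality give
\[
\int_{\partial\Omega}(\tau^p-p\tau^{p-1}W)\le\int_{\partial\Omega}(\tau-W)^p\le\int_{\partial\Omega}(\tau-\mu)^p .
\]
Thus $\int W\ge\int\mu-O(1/\tau)$, and the claim follows.
\end{proof}

For upper bounds we use a theorem of Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{GNY}. Given a finite nonatomic measure on a compact Riemannian manifold or on $\R^n$, there are $k$ annuli $\{s_i\le\dist(\cdot,x_i)<t_i\}$, each carrying at least a fraction $c/k$ of the mass, whose doubles $\{s_i/2\le\dist(\cdot,x_i)<2t_i\}$ are disjoint. The constant $c>0$ depends only on the space.

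Apply this to the restriction of $\mm$ to a $g_0$-ball $B(x,s)$. Multiply the usual cutoffs of the annuli by a cutoff supported in $B(x,2s)$. This gives $k$ disjointly supported functions whose gradients are bounded in $L^n$. The form $\QQ$ is nonnegative on one of them, so H\"older's inequality yields
\begin{equation}\label{mass}
\mm(B(x,s))\le CT\,\Vol\big(\Omega\cap B(x,2s)\big)^{1-2/n}.
\end{equation}
Here $C$ depends only on $k$ and $g_0$, and only on $k$ and $n$ if $B(x,2s)$ is a Euclidean ball.

In particular, $\NN(\Psi)\le\mm(\Omega)$ is bounded independently of $\Omega$ and $\tau$. By this bound and \eqref{mass}, we can arrange that
\begin{equation}\label{errors}
\|w-1\|_\infty+\mm(\Omega\setminus H_{5/4})+T\int_{\Omega\setminus H}(1+|\nabla\Psi|)+\int_\Gamma(1-|\Psi|)=o(1).
\end{equation}

Let $\chi$ be a cutoff equal to $1$ on $H_{5/4}$ and supported in $H_2$, with $|\nabla\chi|\le2$. For a Lipschitz function $\zeta$ on $G$, write $\hat\zeta=\chi\cdot(\zeta\circ\Pi)$. Let $\zeta_v$ be affine on edges, equal to $1$ at the vertex $v$ and to $0$ at all other vertices. Using \eqref{errors}, and \eqref{mass} on balls of radius $1/2$ centered in $H$, we find
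\begin{equation}\label{bad}
\int\hat\zeta_v\,d\mm\le CT^2,\qquad C=C(n,d,k).
\end{equation}

Call $v$ \emph{stable} if $\QQ\ge0$ on functions that vanish outside $\Pi^{-1}\{\zeta_v>0\}$. These sets are disjoint for nonadjacent vertices, so at most $(k-1)(d+1)$ vertices are unstable. Call $v$ \emph{good} if it and all its neighbors are stable. At most $(k-1)(d+1)^2$ vertices are not good. For each vertex $v$, let $\xi_v\in\mathbb S^{r-1}$ be a unit vector nearest to $\bar\Psi(v)$.

\subsection{The limit on a star}

\begin{claim}\label{star}
Uniformly over good vertices $v$,
\[
2\int\hat\zeta_v\,d\mm+\frac2{45}\sum_{v'\sim v}(\xi_v\cdot\xi_{v'})^2\le\frac{d\pi^2}4+o(1).
\]
\end{claim}

\begin{proof}
Take a sequence $T\to\infty$ and a good vertex $v$ for each $T$. Identify the union of the closed edges at $v$ with a fixed star $S$. If $v'$ is $v$ or a neighbor of $v$, stability gives
\[
\int\hat\zeta_{v'}^2\,d\mm\le\NN(\hat\zeta_{v'})=d+o(1).
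\]
Testing the equation of $\Psi$ with $\hat\zeta_{v'}^2\Psi$ then bounds $T\int\hat\zeta_{v'}^2|\nabla\Psi|^2$. So the mass and the normalized energy are bounded on $\Omega\cap H_{5/4}\cap\Pi^{-1}(S)$.

Pass to a subsequence. The measures $\Pi_*(\chi^2\mm)$ converge on $S$ to a measure $\mm_\infty$. By \eqref{averaging}, $\bar\Psi$ converges uniformly and weakly in $W^{1,2}(S)$ to a map $U$, and $|U|=1$ by \eqref{averaging} and \eqref{errors}. On each tube, rescaled to $\mathbb B^{n-1}\times[0,1]$, the maps $\Psi$ converge to $U$ weakly in $W^{1,2}$ and strongly in $L^2$.

Let $\zeta$ be a Lipschitz function on $S$ vanishing at the leaves. The limits below follow from this convergence on the tubes. The blocks of $H$ contribute nothing, because lifted functions are constant there, and $\Omega\setminus H$ contributes $o(1)$ by \eqref{errors}.

The identity $\QQ(\Psi_i,\hat\zeta\Psi_j)-\QQ(\Psi_j,\hat\zeta\Psi_i)=0$ gives
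\[
\int_S(U_jU_i'-U_iU_j')\zeta'=0 .
\]
So on each edge $e=vv'$, the map $U$ traverses a great circle at a constant speed $\ell_e\ge0$, and $\xi_v\cdot\xi_{v'}\to\cos\ell_e$. In particular, $\tilde U=U\circ\Pi$ is Lipschitz. Using the equation of $\Psi$ in the first two lines, we compute
\begin{align*}
\QQ(\hat\zeta\Psi)&=\frac T\omega\int_\Omega|\Psi|^2|\nabla\hat\zeta|^2\longrightarrow\int_S\zeta'^2,\\
\QQ(\hat\zeta\Psi,\hat\zeta\tilde U)&=\frac T\omega\int_\Omega\Big(\Psi\cdot\tilde U\,|\nabla\hat\zeta|^2+\hat\zeta\big\langle\nabla\hat\zeta,\Psi\cdot\nabla\tilde U-\tilde U\cdot\nabla\Psi\big\rangle\Big)\longrightarrow\int_S\zeta'^2,\\
\QQ(\hat\zeta\tilde U)&\longrightarrow\int_S\big(\zeta'^2+|U'|^2\zeta^2\big)-\int_S\zeta^2\,d\mm_\infty .
\end{align*}
Stability gives $\QQ(\hat\zeta(\Psi-\tilde U))\ge0$, and hence $\int\zeta^2d\mm_\infty\le\int|U'|^2\zeta^2$. On the other hand, the first line, lower semicontinuity of the energy, and $|\Psi|\le1$ give
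\[
\int_S\zeta'^2\ge\int_S|(\zeta U)'|^2-\int_S\zeta^2\,d\mm_\infty,
\]
which is the reverse inequality. So away from the leaves, $\mm_\infty$ is the measure with density $\ell_e^2$ on each edge $e$. Consequently $2\int\hat\zeta_v\,d\mm\to\sum_e\ell_e^2$.

Stability applied to $\hat\zeta$ now yields $\sum_e\int_e(\zeta'^2-\ell_e^2\zeta^2)\ge0$. This remains true if the $\ell_e$ are replaced by any numbers $l_e\le\ell_e$ in $[0,\pi)$. Take $\zeta(s)=\sin(l_e(1-s))/\sin l_e$ on $e$, with the limiting interpretation for $l_e=0$. We get $\sum_el_e\cot l_e\ge0$. Since $l\cot l\to-\infty$ as $l\to\pi$, it follows that all $\ell_e<\pi$ and that $\sum_e\ell_e\cot\ell_e\ge0$.

The function
\[
\varphi(z)=\sqrt z\cot\sqrt z=1-\sum_{j\ge1}\frac{2z}{j^2\pi^2-z}
\]
satisfies $\varphi''\le\varphi''(0)=-2/45$ on $[0,\pi^2)$. Also $\varphi(\pi^2/4)=0$ and $\varphi'(\pi^2/4)=-1/2$. Since $|\cos\ell|\le|\ell^2-\pi^2/4|$, we obtain
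\[
\ell\cot\ell\le-\frac12\Big(\ell^2-\frac{\pi^2}4\Big)-\frac1{45}\cos^2\ell\qquad(0\le\ell<\pi).
\]
Therefore $\sum_e\big(\ell_e^2+\frac2{45}\cos^2\ell_e\big)\le d\pi^2/4$, which proves the claim.
\end{proof}

We can now conclude. The $r\times r$ matrices $\xi_v\otimes\xi_v$ have norm $1$. Their mean has trace $1$, and hence squared norm at least $1/r$. Applying the spectral bound for the adjacency matrix to their entries gives
\[
\frac1{d|G|}\sum_v\sum_{v'\sim v}(\xi_v\cdot\xi_{v'})^2\ge\frac1r-\theta .
\]
Take $|G|\ge T^3$. Sum Claim \ref{star} over the good vertices, and use \eqref{bad} for the others. Since $\sum_v\hat\zeta_v=\chi$, we obtain from \eqref{errors} that
\[
\frac{2\,\mm(\Omega)}{d|G|}\le\frac{\pi^2}4-\frac2{45}\Big(\frac1r-\theta\Big)+o(1).
\]
For large $T$ this contradicts Claim \ref{lower} and \eqref{theta}. Theorem \ref{Every} is proved.\qed

\end{document}
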